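\documentclass[a4paper,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\prt}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}

\begin{document}

\begin{frontmatter}

\title{Asymptotically integrable dispersion relations and their Lax pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A wave system is called asymptotically integrable if the rays of short waves have an integral of motion on every large-scale background. For two wave variables, this condition has been studied through examples related to a second-order spectral problem. We solve it completely for dispersion relations $k^2(V-b)^m=g(V-v_1)(V-v_2)$, $m=0,1,2$, where $V$ is the phase velocity and the coefficients are arbitrary functions of a genuinely nonlinear background. Up to reciprocal transformations, there are exactly six solutions. Three of them belong to the second-order scheme. In the other three, the integral has degree three or six in $V$, and they correspond to the Boussinesq, Drinfeld--Sokolov--Wilson and complex sine-Gordon~II equations. Thus, every solution in this class is equivalent to the dispersion relation of a system with a Lax pair.
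\end{abstract}

\end{frontmatter}

\section{Introduction}

The inverse scattering transform \cite{ggkm,lax,zs} applies only to exceptional equations, and since its discovery much effort has gone into listing them. The most systematic results come from the symmetry approach. It has produced lists of two-component systems of the second order \cite{msy} and, recently, of homogeneous polynomial systems of the third and fifth orders \cite{mnw}. In this approach one examines the whole equation, with all its nonlinear dispersive terms.

A test that needs much less information was introduced by A.~M.~Kamchatnov and D.~V.~Shaykin \cite{sk23,ks24}. One follows a short-wavelength packet on a smooth background and asks whether its wave number is determined by the local state of the background and one constant. On a simple wave this is always so, as follows from the equation of G.~A.~El \cite{el,ceh}. On a general background it is a strong restriction on the dispersion relation, called {\it asymptotic integrability} \cite{k24}. In Refs.~\cite{k24,k24b,k25} two universal dispersion relations with this property were presented, and `quantization' of their integrals was shown to give the Lax pairs of the Kaup--Boussinesq, Zakharov--Ito, nonlinear Schr\"odinger (NLS) and several other equations. These works leave two questions open. What are all the solutions of the asymptotic integrability condition? Does each of them come from a Lax pair?

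We answer both questions for a class of dispersion relations that contains the two universal ones. It includes all two-component evolution systems with two dispersive modes whose dispersion relation is linear in $k^2$, and also systems of the Serre--Green--Naghdi type. The background is assumed genuinely nonlinear, but we impose no Galilean, scaling or Hamiltonian structure on it. The answer is a list of six relations, three of which lie outside the second-order scheme. The difference is due to the resonance between the group velocity of the packet and the velocity of long waves.

The six integrable systems that appear below are known, and so is the fact that the symbol of a Lax operator generates conservation laws of the dispersionless limit \cite{z80}. Our result is that the list is complete. The first step of the proof, a comparison of poles in two commuting equations of L\"owner type, follows J.~Gibbons and S.~P.~Tsarev \cite{gt}.

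In this paper, we first state and verify the list, then prove its completeness, and finally relate each integral to a spectral problem.

\section{Basic equations}

Let the dispersionless limit of a system with two wave variables be written in Riemann invariants,
\begin{equation}\label{hyd}
\frac{\prt r_i}{\prt t}+v_i(r_1,r_2)\frac{\prt r_i}{\prt x}=0,\qquad i=1,2.
\end{equation}
We write $\prt_i=\prt/\prt r_i$ and denote by a prime the derivative with respect to the phase velocity $V=\om/k$. Linear waves on a uniform state are assumed to obey
\begin{equation}\label{disp}
k^2=R(V)=\frac{P(V)}{(V-b)^m},\qquad P=g\,(V-v_1)(V-v_2),\qquad m=0,1,2.
\end{equation}
Here $g,b,v_1,v_2$ are arbitrary analytic functions of $r_1,r_2$ such that
\begin{equation}\label{ass}
g\ne0,\qquad v_1\ne v_2,\qquad \prt_1v_1\ne0,\qquad \prt_2v_2\ne0,
\end{equation}
and $b\ne v_1,v_2$ if $m>0$. The last two conditions in (\ref{ass}) express genuine nonlinearity. All statements are local and refer to a neighbourhood of a generic point. We allow complex values, so the two signs of dispersion are not distinguished.

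If both wave equations are resolved with respect to the time derivatives, the dispersion relation is a monic quadratic equation for $V$. When it is linear in $k^2$ and both modes are dispersive, it has the form (\ref{disp}) with $m=0$ or $m=1$. The case $m=2$ occurs for equations with mixed derivatives.

A conservation law $\eta_t+\zeta_x=0$ of Eqs.~(\ref{hyd}) is a pair of functions with $\prt_i\zeta=v_i\prt_i\eta$. The flux $\zeta$ exists if and only if
\begin{equation}\label{dens}
\prt_1\prt_2\eta=a_{12}\prt_1\eta+a_{21}\prt_2\eta,\qquad a_{ij}=\frac{\prt_jv_i}{v_j-v_i}.
\end{equation}
Each conservation law with $\eta\neq0$ defines a reciprocal transformation $d\tilde x=\eta\,dx-\zeta\,dt$, $\tilde t=t$ (see, e.g., \cite{ry}). The passage to the mass coordinate, Galilean shifts and rescalings of $x$ are particular cases. Invariance of the phase $k\,dx-\om\,dt$ gives
\begin{equation}\label{rec}
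\tilde k=k/\eta,\quad \tilde V=\eta V-\zeta,\quad \tilde v_i=\eta v_i-\zeta,\quad \tilde b=\eta b-\zeta,\quad \tilde g=g\,\eta^{m-4}.
\end{equation}
Since $\prt_i\tilde v_i=\eta\,\prt_iv_i$, our class is preserved. We call two dispersion relations equivalent if they are connected by (\ref{rec}) and a change of the Riemann invariants.

\section{Asymptotic integrability}

\subsection{General theory}

A packet moves according to $\dot x=\prt\om/\prt k=v_g$, $\dot k=-\prt\om/\prt x$. Asymptotic integrability means that the equations
\begin{equation}\label{ai}
\frac{\prt k}{\prt r_i}=\frac{\prt\om/\prt r_i}{v_i-v_g},\qquad i=1,2,
\end{equation}
are compatible \cite{sk23,k24}. They say that $\prt_i\om=v_i\prt_ik$ along a solution, so $(k,\om)$ is a one-parameter family of conservation laws of (\ref{hyd}). The expression $\prt_i\om-v_i\prt_ik$ is unchanged by (\ref{rec}). Hence asymptotic integrability is a property of an equivalence class.

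We take $V$ instead of $k$ as the unknown. Then the derivatives along solutions of (\ref{ai}) become the vector fields
\begin{equation}\label{X}
X_i=\prt_i+Y_i\frac{\prt}{\prt V},\qquad Y_i=(v_i-V)\vp_i,\qquad
\vp_i=X_i\ln k=\frac{\prt_i\ln R}{2+(V-v_i)R'/R}.
\end{equation}
Compatibility means $[X_1,X_2]=0$, and an integral of the packet's motion is a function $q(V,r_1,r_2)$ with $X_1q=X_2q=0$ and $q'\not\equiv0$. The commutator is rational in $V$. If it vanishes on a piece of one branch of (\ref{disp}), it therefore vanishes for all complex $V$.

The denominator of $\vp_1$ equals $W_1/(V-v_2)$ for $m=0$ and $W_1/[(V-v_2)(V-b)]$ for $m>0$, where
\begin{equation}\label{W}
W_1=\begin{cases}4V-v_1-3v_2,& m=0,\\ (4V-v_1-3v_2)(V-b)-m(V-v_1)(V-v_2),& m>0.\end{cases}
\end{equation}
Interchange of the indices defines $W_2$. Neither polynomial vanishes at $v_1$, $v_2$ or, for $m>0$, at $b$. They have no common root, because $W_1-W_2$ equals $2(v_1-v_2)$ or $2(v_1-v_2)(V-b)$. It follows that $\vp_i$ has a simple pole at $v_i$ with residue $-\prt_iv_i/3\ne0$, and that
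\begin{equation}\label{val}
\vp_j(v_i)=a_{ij}\ \ (j\ne i),\qquad \vp_i(\infty)=\frac{\prt_i\ln g}{4-m},\qquad \vp_i(b)=\frac{\prt_ib}{v_i-b}\ \ (m>0).
\end{equation}
Any other pole of $\vp_i$ is a root of $W_i$. At these roots $v_g=v_i$, so we call such poles {\it resonant}. Let $d_i$ be their number, counted with multiplicity. The numbers $m,d_1,d_2$ are not changed by (\ref{rec}). For $m=0$, and for $m>0$ with $b=0$, we have respectively
\begin{equation}\label{Y}
Y_i=-\frac{\prt_iP}{gW_i},\qquad\qquad Y_i=-\frac{V\prt_iP}{gW_i}.
\end{equation}

\subsection{Six dispersion relations}\label{list}

Our main result is the following.

\medskip\noindent
{\it Under the assumptions of Section~2, the relation (\ref{disp}) is asymptotically integrable if and only if it is equivalent to one of the six relations (\ref{S}), (\ref{B}), (\ref{D}), (\ref{G}) below. In each case $d_1=d_2=d$, and the pairs $(m,d)$ are}
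$$
(0,0),\quad(1,0),\quad(2,0),\quad(0,1),\quad(1,2),\quad(2,1).
$$
{\it In particular, the six relations are inequivalent. The integral is a rational function of $V$, of degree $1$, $3$ or $6$ for $d=0$, $1$ or $2$.}

\medskip
We now write down these relations and check their integrals.

\medskip\noindent
{\bf Types $(m,0)$.} For $m=0,1,2$ we have
\begin{equation}\label{S}
k^2=\frac{4(q-r_1)(q-r_2)}{q^m},\qquad q=V-\frac{r_1+r_2}2,\qquad v_i=r_i+\frac{r_1+r_2}2 .
\end{equation}
At fixed $q$ we get $\prt_iV=1/2=(v_i-V)\prt_i\ln k$, so $q$ is an integral. The cases $m=0,1$ are the two relations of Refs.~\cite{k24b,k25}.

\medskip\noindent
{\bf Type $(0,1)$.} The background equations, the dispersion relation and the integral are
\begin{equation}\label{B}
\rho_t+u_x=0,\quad u_t+\rho\rho_x=0;\qquad k^2=V^2-\rho;\qquad q=u-2\rho V+\tfrac83V^3 .
\end{equation}
Here $v_i^2=\rho$, $\prt_iu=v_i\prt_i\rho$ and $Y_i=\prt_i\rho/(4V+2v_i)$. Hence $X_iq=[v_i-2V+(2V-v_i)]\prt_i\rho=0$.

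\medskip\noindent
{\bf Type $(1,2)$.} We have
\begin{equation}\label{D}
\begin{gathered}
u_t+3ww_x=0,\quad w_t+2uw_x+wu_x=0;\qquad 2k^2V=3w^2+2uV-V^2;\\
q=F^2G,\qquad F=V+u-k^2,\qquad G=2V-4u+k^2 .
\end{gathered}
\end{equation}
Now $v_1+v_2=2u$, $v_1v_2=-3w^2$ and $3w\prt_iw=v_i\prt_iu$, so that
\begin{equation}\label{DP}
\prt_iP=(V+v_i)\prt_iu,\qquad Y_i=\frac{2V(V+v_i)}{W_i}\prt_iu,\qquad X_ik^2=\frac{2(V-v_j)(V+v_i)}{W_i}\prt_iu,
\end{equation}
where $j\neq i$ and $W_i=3V^2-2v_jV-v_1v_2$. On the dispersion curve $2F=3V+v_1v_2/V$ and $2G=3V-6u-v_1v_2/V$. Substitution gives $X_iF=2VF\,\prt_iu/W_i$ and $X_iG=-4VG\,\prt_iu/W_i$, so $X_iq=0$.

\medskip\noindent
{\bf Type $(2,1)$.} With $\al=\rho^2$, $\beta=u^2$ we have
\begin{equation}\label{G}
\begin{gathered}
\rho_t+(\rho u^2)_x=0,\quad(\rho^2u)_t+u_x=0;\qquad k^2V^2=\al V^2+(3\al\beta-1)V+\beta;\\
q=\frac{V^2(1-\al V)}{V-\beta}.
\end{gathered}
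\end{equation}
The background equations give $P(v_i)=0$ and $2\al\,\prt_i\beta=(v_i-\beta)\prt_i\al$. We put
\begin{equation}\label{ps}
p=\frac{1-\al v_1}{2\al},\qquad s=\frac{v_1+3\beta}2=\frac{1-\al v_2}{2\al}.
\end{equation}
Then $ps=v_1v_2$, $2\al v_1s=v_1-\beta$, and
\begin{equation}\label{GP}
W_1=2(V-p)(V+s),\qquad \prt_1P=(V+s)(V+v_1)\prt_1\al,\qquad Y_1=-\frac{V(V+v_1)}{2\al(V-p)}\prt_1\al .
\end{equation}
Since $q'/q=-2\al(V-p)(V-s)/[V(1-\al V)(V-\beta)]$ and $\prt_1\beta=v_1s\,\prt_1\al$, we find
$$
X_1\ln q=\frac{V(\beta+v_1-s-\al v_1s)}{(1-\al V)(V-\beta)}\,\prt_1\al=0 .
$$
The formulas for the index 2 follow by the interchange $v_1\leftrightarrow v_2$, $p\leftrightarrow s$.

In all six cases $\prt_iP(v_i)\ne0$, which is genuine nonlinearity, and the values of $d$ are seen from $Y_i$. It remains to prove that there are no other solutions.

\section{Solution of the asymptotic integrability equations}

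\subsection{Poles and residues}

Let $[X_1,X_2]=0$. We apply this commutator to $k$ and $\om$ and use $X_i\om=v_iX_ik$. The result is $X_1X_2k=a_{12}X_1k+a_{21}X_2k$, that is
\begin{equation}\label{E}
X_2\vp_1=X_1\vp_2=a_{12}\vp_1+a_{21}\vp_2-\vp_1\vp_2 .
\end{equation}

This equation allows two normalizations. At $V\to\infty$ it shows that $\eta=g^{1/(4-m)}$ satisfies (\ref{dens}). By (\ref{rec}), we can therefore make $g$ equal to any nonzero constant. If $m>0$, then $Y_i(b)=\prt_ib$, and restriction of (\ref{E}) to $V=b$ shows that $\vp_i(b)=\prt_i\ln\eta$ for some function $\eta$. The last formula in (\ref{val}) then reads $\prt_i(b\eta)=v_i\prt_i\eta$. So, instead of fixing $g$, we can make $b=0$.

Next, we introduce
\begin{equation}\label{U}
U_1=\frac{\vp_1(V)-\vp_1(v_2)}{V-v_2}.
\end{equation}
It has the same poles as $\vp_1$ and vanishes at infinity. If the poles $z$ of $\vp_1$ are simple, with residues $c_z$, then $U_1=\sum_zc_z/[(z-v_2)(V-z)]$. Equation (\ref{E}) takes the form
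\begin{equation}\label{EU}
\prt_2\vp_1-a_{12}\vp_1=(V-v_2)^2\vp_2\,U_1' .
\end{equation}
We draw three conclusions. Each also holds with the indices interchanged.

\medskip\noindent
(a) {\it The derivative $U_1'$ vanishes at every resonant pole $s$ of $\vp_2$.} Indeed, the left-hand side of (\ref{EU}) is regular at $s$.

\medskip\noindent
(b) {\it Every pole $z$ of $\vp_1$ obeys $\prt_2z=Y_2(z)$. If it is simple, then}
\begin{equation}\label{res}
\prt_2\ln c_z=Y_2'(z)-\vp_2(z)+a_{12}.
\end{equation}
These are the two highest polar terms of (\ref{E}) at $z$, where $\vp_2$ is regular.

\medskip\noindent
(c) {\it For a simple resonant pole $p$ of $\vp_1$, the quantity}
\begin{equation}\label{nu}
\nu_p=\frac{c_p\,R(p)}{(v_1-p)\,c_{v_1}R'(v_1)}\ne0
\end{equation}
{\it does not depend on $r_2$.} To see this, we write $U_2'(p)=0$ as $(p-v_1)\vp_2'(p)=\vp_2(p)-a_{12}$. From (b) and $X_2R=2\vp_2R$ we then obtain the following total derivatives, with $\vp_2$ taken at $p$:
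\begin{gather*}
\prt_2\ln c_p=a_{12}-2\vp_2+\frac{(v_2-p)(a_{12}-\vp_2)}{v_1-p},\qquad \prt_2\ln R(p)=2\vp_2,\\
\prt_2\ln(v_1-p)=\frac{(v_2-v_1)a_{12}-(v_2-p)\vp_2}{v_1-p}.
\end{gather*}
Hence $\prt_2\ln[c_pR(p)/(v_1-p)]=2a_{12}$. At $z=v_1$, Eq.~(\ref{res}) gives $\prt_2\ln c_{v_1}=Y_2'(v_1)$, while the $V$-derivative of $X_2R=2\vp_2R$ gives $\prt_2\ln R'(v_1)=2a_{12}-Y_2'(v_1)$. The sum is again $2a_{12}$, which proves (c).

\subsection{Systems without resonant poles}

If $d_1=0$, then $U_1$ is a nonzero multiple of $1/(V-v_1)$. Its derivative has no zeros, so $d_2=0$ by (a). The same holds with the indices interchanged.

In this case we normalize $g=4$. Then $\vp_i(\infty)=0$, and $Y_i=\prt_iv_i/3$ does not depend on $V$. Commutativity gives $Y_i=\prt_i\chi$ for some function $\chi(r_1,r_2)$. Since $Y_j(v_i)=\prt_jv_i$ for $j\neq i$, the difference $v_i-\chi$ depends on $r_i$ only. Its derivative is $\frac23\prt_iv_i\ne0$, so we may take it as the Riemann invariant $r_i$. For $m>0$ we have $\prt_ib=\prt_i\chi$, and we choose $\chi=b$.

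Now $3\prt_i\chi=\prt_iv_i=1+\prt_i\chi$, so $\chi=(r_1+r_2)/2+\mathrm{const}$. A Galilean shift removes the constant, and we arrive at (\ref{S}).

From now on $d_1,d_2\ge1$.

\subsection{The case $m=0$}

Here the resonant poles are $p=(v_1+3v_2)/4$ and $s=(3v_1+v_2)/4$. We normalize $g=1$, so $\prt_1P$ is at most linear in $V$. Condition (a) reads
$$
\frac{c_{v_1}}{(v_1-v_2)(s-v_1)^2}+\frac{c_p}{(p-v_2)(s-p)^2}=0,
$$
that is $c_p=-c_{v_1}$. Since $\vp_1=\prt_1P/[(V-v_1)W_1]$, this means that $\prt_1P$ does not depend on $V$. The same is true of $\prt_2P$. Thus $v_1+v_2$ is constant, and after a Galilean shift $P=V^2-\rho$ with $\prt_i\rho\ne0$.

At large $V$ we have $\vp_i=-\prt_i\rho/(4V^2)+O(V^{-3})$. The terms of order $V^{-2}$ in (\ref{E}) show that $\rho$ satisfies (\ref{dens}). Its flux $u$ obeys $\prt_iu=v_i\prt_i\rho$, and therefore $\rho\,\prt_i\rho=v_i\prt_iu$. As $v_1\ne v_2$, the functions $\rho,u$ are independent. We have obtained (\ref{B}).

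\subsection{The ratio of the velocities for $m=1,2$}\label{ratio}

For $m=1,2$ we normalize $b=0$, so that
\begin{equation}\label{W0}
W_1=3V^2-2v_2V-v_1v_2\quad(m=1),\qquad W_1=2V^2+(v_1-v_2)V-2v_1v_2\quad(m=2).
\end{equation}
The ratios of the roots of $W_1,W_2$ to $v_2$ are algebraic functions of $\kappa=v_1/v_2$.

The function $H_i=Y_i/V=-\prt_iP/(gW_i)$ is rational in $V$, of degree $d_i$. By (\ref{val}) and (b), for every resonant pole $s$ of $\vp_2$,
$$
H_1(v_2)=\prt_1\ln v_2,\qquad H_1(s)=\prt_1\ln s,\qquad H_1(v_1)=\tfrac13\prt_1\ln v_1 .
$$
If $\prt_1\kappa\equiv0$, the first two values coincide. But $H_1$ cannot take one value at more than $d_1$ points. Hence we get one more property, again symmetric in the indices.

\medskip\noindent
(d) {\it If $\prt_1\kappa\equiv0$, then $\vp_2$ has fewer than $d_1$ distinct resonant poles.}

\medskip
Let us show that $\kappa$ is not constant. If it were, (d) would give $d_1=d_2=2$, with one double pole in each $\vp_i$. Both $W_i$ would then have double roots. For $m=1$ this requires $3v_1+v_2=v_1+3v_2=0$, which is impossible.

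For $m=2$ we have $W_2(V)=W_1(-V)$. The double roots $p$ and $s=-p$ then satisfy
$$
v_1=(\sigma-2)p,\qquad v_2=(\sigma+2)p,\qquad\sigma^2=3 .
$$
Put $\varepsilon_i=\prt_i\ln p$; these quantities are nonzero by (\ref{ass}). The values $H_2(v_1)=H_2(p)=\varepsilon_2$ and $H_2(v_2)=\varepsilon_2/3$ determine
$$
H_2=\varepsilon_2\left[1-\frac{1+\sigma}2\,\frac{(V-v_1)(V-p)}{(V+p)^2}\right],\qquad\text{so that}\qquad v_1H_2'(v_1)=-\frac{\sigma}2\,\varepsilon_2 .
$$
Equation (\ref{res}) with $z=v_1$ and $c_{v_1}=-v_1\varepsilon_1/3$ now gives $\prt_2\varepsilon_1=-\frac12\sigma\varepsilon_1\varepsilon_2$. Interchange of the indices replaces $p$ by $-p$ and $\sigma$ by $-\sigma$, so $\prt_1\varepsilon_2=\frac12\sigma\varepsilon_1\varepsilon_2$. This contradicts $\prt_2\varepsilon_1=\prt_1\varepsilon_2$.

Thus $\kappa$ is not constant, and at a generic point the roots of $W_1,W_2$ are simple. We number the Riemann invariants so that $d_1\ge d_2$. Then (d), with the indices interchanged, gives
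\begin{equation}\label{k2}
\prt_2\kappa\ne0 .
\end{equation}
Finally, we express the residues through (\ref{nu}). Condition (a) at a resonant pole $s$ of $\vp_2$ becomes
\begin{equation}\label{M}
\sum_p\nu_p\,M(p,s)=1,\qquad M(p,s)=\left(\frac p{v_1}\right)^m\left[\frac{(v_1-v_2)(s-v_1)}{(p-v_2)(s-p)}\right]^2,
\end{equation}
where $p$ runs over the resonant poles of $\vp_1$. The $\nu_p$ do not depend on $r_2$, whereas $M(p,s)$ is an algebraic function of $\kappa$, which does. This decides the two remaining cases.

\subsection{The case $m=1$}

Suppose first that $d_1=d_2=1$. By (\ref{k2}) and (\ref{M}), $M(p,s)$ is a constant function of $\kappa$. The point $\kappa=-3$ is a branch point of $s/v_2$ and a regular point of $p/v_2$. Analytic continuation around it gives $M(p,s)=M(p,\bar s)$, where $\bar s$ is the other root of $W_2$. Since $s\neq\bar s$ and $p\ne v_1$, this requires
$$
(s-v_1)(\bar s-p)+(\bar s-v_1)(s-p)=0 .
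$$
With $s+\bar s=2v_1/3$ and $s\bar s=-v_1v_2/3$ we get $p=(v_1+v_2)/2$. But at this point $W_1=(3v_1+v_2)(v_1-v_2)/4$, which does not vanish identically in $\kappa$. So this case is impossible.

Hence $d_1=2$, and by (a) the derivative $U_2'$ vanishes at both roots of $W_1$. This is a linear condition on the quadratic polynomial $\prt_2P/g$, and its coefficients depend only on $v_1,v_2$. The map $\prt_2P/g\mapsto U_2$ is injective, because $\vp_2(0)=0$.

The condition has at most one solution up to a factor. Otherwise some nonzero solution would have no pole at $v_2$, so that $U_2=(eV+f)/W_2$. The numerator of its derivative is
$$
-3eV^2-6fV+2v_1f-ev_1v_2 .
$$
This must equal $-eW_1$. We get both $f=-ev_2/3$ and $f=ev_2$, whence $e=f=0$.

One solution is supplied by (\ref{D}). That system is asymptotically integrable, realizes all pairs $v_1,v_2$, and has $d_1=2$ for $3v_1+v_2\ne0$. By (\ref{DP}), therefore, $\prt_2P$ is proportional to $V+v_2$. Since $W_2(-v_2)=v_2(v_1+3v_2)\neq0$ at a generic point, we also have $d_2=2$. The same argument then shows that $\prt_1P$ is proportional to $V+v_1$.

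Consequently $g$ is constant, and a rescaling of $x$ makes $g=-1/2$. We define $u,w$ by $2P=3w^2+2uV-V^2$. The two proportionalities become $3w\prt_iw=v_i\prt_iu$ with $\prt_iu\ne0$. So $u,w$ are independent, and the characteristic velocities and directions are those of (\ref{D}).

\subsection{The case $m=2$}

Let $s$ be a resonant pole of $\vp_2$. The roots of $W_1$ are $-s$ and $v_1v_2/s$. With $y=-v_2/s$, direct substitution gives
\begin{equation}\label{M2}
M(v_1v_2/s,s)=4,\qquad M(-s,s)=\frac{(1+y)^4}{(1-2y)^2(2-y)^2},\qquad\kappa=\frac{y-2}{y(1-2y)} .
\end{equation}
If $-s$ were a pole of $\vp_1$, Eq.~(\ref{M}) would make $M(-s,s)$ independent of $r_2$. Then $y$ and $\kappa$ would be independent of $r_2$, contrary to (\ref{k2}). Hence $d_1=d_2=1$, and the two poles satisfy
$$
ps=v_1v_2,\qquad s-p=\tfrac12(v_1-v_2),\qquad p+s\ne0 .
$$

We write $P=P_2V^2+P_1V+P_0$ and put $\mu=g(p+s)-P_1/2$. The last relations imply
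\begin{equation}\label{mu}
\mu^2+\mu P_1=3P_0P_2 .
\end{equation}
In particular $\mu\ne0$, and with $\al=P_2/\mu$, $\beta=P_0/\mu$ we have
\begin{equation}\label{Pmu}
P=\mu\,[\al V^2+(3\al\beta-1)V+\beta].
\end{equation}
For these $\al,\beta$, the relation (\ref{G}) has the same $v_1,v_2$. It also has the same $p,s$, because (\ref{ps}) gives the same values of $s-p$ and $s+p$.

The function $U_1$ is a combination of $1/(V-v_1)$ and $1/(V-p)$, and $U_1'(s)=0$ fixes it up to a factor. As before, this fixes $\prt_1P$ up to a factor, so $\prt_1P$ is proportional to the polynomial in (\ref{GP}). That polynomial is a variation of (\ref{Pmu}) at fixed $\mu$. The same applies to $\prt_2P$, and so $\mu\,\prt_iP_1=3\prt_i(P_0P_2)$. Differentiation of (\ref{mu}) now gives
$$
(2\mu+P_1)\,\prt_i\mu=2g(p+s)\,\prt_i\mu=0 .
$$
Thus $\mu$ is constant, and a rescaling of $x$ makes $\mu=1$. Then $2\al\,\prt_i\beta=(v_i-\beta)\prt_i\al$ with $\prt_i\al\ne0$. So $\al,\beta$ are independent, and the characteristic velocities and directions are those of (\ref{G}).

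This completes the proof of the statement in Section~\ref{list}.

\subsection{Application to shallow water and plasma waves}

The proof gives a test that requires no differentiation. {\it If $m=1$ or $m=2$ and the ratio $(v_1-b)/(v_2-b)$ is constant, the system is not asymptotically integrable.} Indeed, this ratio is invariant under (\ref{rec}). It equals $r_1/r_2$ for (\ref{S}), and it is not constant in the resonant cases by Section~\ref{ratio}.

Consider, for example, a fluid with density $\rho$, flow velocity $u$ and the dispersion relation
\begin{equation}\label{sgn}
(\om-ku)^2=\frac{c^2(\rho)\,k^2}{1+\ell^2(\rho)\,k^2},\qquad \ell\ne0 .
\end{equation}
Here $m=2$, $b=u$, and the ratio equals $-1$. So no genuinely nonlinear pressure law and no dispersion length $\ell(\rho)$ can make (\ref{sgn}) asymptotically integrable. This covers the Serre--Green--Naghdi equations ($c^2=\rho$, $\ell^2=\rho^2/3$) and ion-acoustic waves with cold ions ($c=1$, $\ell^2=1/\rho$). A related negative result for solitary waves of the Serre--Green--Naghdi equations was obtained in Ref.~\cite{ceghs}.

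\section{Connection with complete integrability}

We now give, for each of the six relations, a system with a Lax pair that has this dispersion relation and this dispersionless limit. In every case the integral $q$ is a function of the spectral parameter. Below $\prt=\prt/\prt x$.

\subsection{Second-order spectral problems}

The rule of Ref.~\cite{k25} associates with an integral the pair
$$
\phi_{xx}=\mathcal A\phi,\qquad\phi_t=\mathcal B\phi_x-\tfrac12\mathcal B_x\phi,
$$
where $\mathcal A=-k^2/4$ and $\mathcal B=-V$ up to derivatives of the wave variables. For (\ref{S}) we put $u=r_1+r_2$, $\rho=r_1r_2$ and
$$
\mathcal A=-q^{-m}(q^2-\hat uq+\rho),\qquad\mathcal B=-q-u/2 .
$$
The compatibility condition is $\mathcal A_t-2\mathcal B_x\mathcal A-\mathcal B\mathcal A_x+\frac12\mathcal B_{xxx}=0$. For $m=0$ and $m=1$, with $\hat u=u$, it gives the Kaup--Boussinesq and Zakharov--Ito systems \cite{kaup,ito}, as was shown in Refs.~\cite{k24b,k25}. For $m=2$ it gives the two-component Camassa--Holm system \cite{clz},
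$$
\hat u_t+\hat uu_x+\tfrac12u\hat u_x-\rho_x=0,\qquad\rho_t+\rho u_x+\tfrac12u\rho_x=0,\qquad\hat u=u+\tfrac14u_{xx}.
$$
Its linearization reproduces (\ref{S}).

In the remaining cases $V$ is a three- or six-valued function of $q$, branched at the resonances. The same rule would then give multivalued $\mathcal A$ and $\mathcal B$. What survives is its meaning: $ik$ is the difference of two exponents of the spectral problem on a uniform state.

\subsection{Boussinesq equation}

The Lax equation $L_t=[K,L]$ with
$$
L=\prt^3-\frac\rho4\,\prt-\frac{\rho_x}8+\frac u{8\sqrt3},\qquad K=\sqrt3\left(\prt^2-\frac\rho6\right)
$$
is the Boussinesq system \cite{z74}
$$
\rho_t+u_x=0,\qquad u_t+\rho\rho_x-\rho_{xxx}=0 .
$$
Its dispersion relation is (\ref{B}). On a uniform state, the exponents of the solutions $e^{\xi x}$ of $L\phi=\la\phi$ are the three roots $\xi_1,\xi_2,\xi_3$ of a cubic equation. With $ik=\xi_1-\xi_2$ and $V=\sqrt3\,\xi_3$ we recover (\ref{B}), and $q=8\sqrt3\,\la$.

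\subsection{Drinfeld--Sokolov--Wilson system}

We take
$$
J_\pm=\prt^3+(u\pm w)\prt+\tfrac12(u\pm w)_x,\qquad K=\prt^3+u\prt+\tfrac12(u-3w)_x .
$$
The equations $J_{+,t}=KJ_++J_+K^\dagger$ and $J_{-,t}=-K^\dagger J_--J_-K$ are equivalent to the system \cite{ds,wilson}
$$
u_t+3ww_x=0,\qquad w_t+2w_{xxx}+2uw_x+wu_x=0 .
$$
They imply $L_t=[K,L]$ for $L=J_+J_-$. The dispersion relation is (\ref{D}). On a uniform state the exponents satisfy $\xi^2[(\xi^2+u)^2-w^2]=\la$. For two roots with $\xi_1\ne\pm\xi_2$ we put
$$
ik=\xi_1-\xi_2,\qquad V=-(\xi_1^2+\xi_1\xi_2+\xi_2^2+u).
$$
Vieta's formulas for the cubic equation in $\xi^2$ then give (\ref{D}), with $q=27\la$.

\subsection{Complex sine-Gordon II equation}

Let $\mathbf e=(1,0,0)$, $\mathbf f=(\cos\theta,\sin\theta,0)$, $\mathbf n=(0,0,1)$ be column vectors, and let $[\mathbf a]$ be the matrix of the map $\mathbf z\mapsto\mathbf a\times\mathbf z$. We take
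$$
\mathbb U=\la\,\mathbf e\mathbf e^T+[\theta_x\mathbf n+\rho\mathbf f],\qquad\mathbb V=\la^{-1}\mathbf f\mathbf f^T-u[\mathbf e].
$$
In the equation $\mathbb U_t-\mathbb V_x+\mathbb U\mathbb V-\mathbb V\mathbb U=0$ the terms with $\la^{\pm1}$ cancel identically. The projections of the remaining term on $\mathbf f$, $\mathbf e$ and $\mathbf n$ are
\begin{equation}\label{csg}
\rho_t+(u\cos\theta)_x=0,\qquad(\rho\cos\theta)_t+u_x=0,\qquad\theta_{xt}=(\cos\theta-\rho u)\sin\theta .
\end{equation}
The sum of the first two equations defines a potential $\Phi$ with $\Phi_x=\rho(1+\cos\theta)$, $\Phi_t=-u(1+\cos\theta)$. Then (\ref{csg}) are the Euler--Lagrange equations for
$$
\theta_x\theta_t+\tan^2(\theta/2)\,\Phi_x\Phi_t-\cos^2\theta .
$$
This is Getmanov's complex sine-Gordon~II model \cite{getmanov,sd} for the field $\sqrt2\sin(\theta/2)e^{i\Phi/2}$, in light-cone coordinates.

In the dispersionless limit $\cos\theta=\rho u$, and we get the background equations (\ref{G}). Linearization of (\ref{csg}) about such a state gives $k\om=\rho^2V+3\rho^2u^2-1+u^2/V$, which is the dispersion relation (\ref{G}). The eigenvalues of $\mathbb U$ on this state satisfy
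$$
\xi(\xi^2+\rho^2)=\la(\xi^2+\rho^4u^2).
$$
If we write one of them as $\xi_3=\rho^2V\la$, then $(\xi_1-\xi_2)^2=-k^2$ and $q=\la^{-2}$.

\section{Conclusion}

We have found all asymptotically integrable dispersion relations of the form (\ref{disp}) on a genuinely nonlinear background. Although this class depends on arbitrary functions of two variables, only six solutions remain after reciprocal transformations, and each belongs to a system with a Lax pair. So the connection with complete integrability, observed in Ref.~\cite{k25} for examples, holds throughout the class. The second-order spectral problem accounts for the three solutions without resonant poles. The other three are realized by spectral problems of the third and sixth orders.

The result concerns dispersion relations and dispersionless limits. It does not say that every equation with one of these dispersion relations is completely integrable, since terms nonlinear in the derivatives are invisible to a linear packet. Nor do we claim that every transformation (\ref{rec}) extends to the dispersive system. Genuine nonlinearity cannot be dropped, because any relation that depends on only one Riemann invariant satisfies (\ref{ai}).

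We have not treated relations in which the coefficient of $k^2$ has two different roots, relations with higher powers of $k^2$, or systems with more wave variables. The analysis of resonant poles seems a natural starting point for these problems as well.

\end{document}
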